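\documentclass[journal,onecolumn]{IEEEtran}

\usepackage{amsmath, amssymb}
\newtheorem{theorem}{\bf Theorem}
\newtheorem{proposition}{\bf Proposition}
\newtheorem{lemma}{\bf Lemma}
\newtheorem{corollary}{\bf Corollary}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\Ei}{\operatorname{Ei}}

\begin{document}
\title{Best Possible Bounds of Every Order on the Poisson Entropy and Related Quantities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Adell, Lekuona and Yu (2010) enclosed $H(\lambda)$, the entropy of the Poisson law with mean $\lambda$, between bounds that differ by $O(\lambda^{-m})$. We characterize the best constants in the remainder of order $\lambda^{-m}$, for every $m$, and find their exact growth. We also give explicit bounds whose gap is less than $2^{-m}$ times the earlier one, for all $m$ and $\lambda$. For the relative entropy $D(n,p)$ between a binomial and a Poisson we obtain an expansion with closed-form terms and best possible remainder constants, from which bounds on the binomial entropy follow. Finally, we settle a conjecture of Yu (2009): $D(n,\lambda/n)$ is not completely monotonic in $n$ for any $\lambda>0$, while its negative binomial counterpart always is.
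\end{abstract}

\section{Introduction}\label{sect1}

The entropy of the Poisson law enters capacity estimates for Poisson channels \cite{M} and entropy estimates for sums of indicators \cite{Sa}. Since no closed form is known, such applications rely on integrals, series and inequalities. Integral representations and asymptotic expansions, for the Poisson and for related laws, are found in \cite{EBBJ, Kn, JS, Fl}. More recent work concerns further exact formulae \cite{Ch}, the signs of derivatives \cite{Ra}, and generalized entropies \cite{FMMR}. As far as we know, the best two-sided bounds of arbitrary order are still those of Adell, Lekuona and Yu \cite{ALY}.

Logarithms are natural and $\mathbf{N}=\{1,2,\ldots\}$. Let $N_\lambda$ be Poisson with mean $\lambda>0$, and let $H(\lambda)$ be its Shannon entropy. The absolute Gregory coefficients $g_k$ are defined by
\begin{equation}\label{greg}
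1+\frac{u}{\log(1-u)}=\sum_{k=1}^\infty g_ku^k=\frac u2+\frac{u^2}{12}+\frac{u^3}{24}+\frac{19u^4}{720}+\cdots .
\end{equation}
They are positive rationals with sum $1$. Put
$$a_k=(k-1)!\,g_{k+1},\qquad T_m=1-g_1-\cdots-g_m .$$
The remainder of order $m\in\mathbf{N}$ in the asymptotic expansion of $H(\lambda)$ is
\begin{equation}\label{rem}
R_m(\lambda)=\frac12\log(2\pi e\lambda)-\sum_{k=1}^{m-1}\frac{a_k}{\lambda^k}-H(\lambda).
\end{equation}
Theorem 2 of \cite{ALY} confines $R_m(\lambda)$ to an explicit interval of length
\begin{equation}\label{old}
r_m(\lambda)=\int_\lambda^\infty\frac{E[(N_s-s)^{2m+2}]}{(2m+1)s^{2m+2}}\dd s\ \geq\ \frac{(2m-1)!!}{m\lambda^m}.
\end{equation}
(The inequality holds because the central moment is a polynomial in $s$ with nonnegative coefficients and leading term $(2m+1)!!\,s^{m+1}$.) We study the smallest constants $c_m$ and $C_m$ such that
\begin{equation}\label{main}
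-\frac{c_m}{\lambda^m}\leq R_m(\lambda)\leq\frac{C_m}{\lambda^m}\qquad\text{for all }\lambda>0.
\end{equation}
Our results on $H(\lambda)$ are the following.
\begin{itemize}
\item Explicit constants in (\ref{main}) reduce the gap (\ref{old}) by a factor of more than $2^m$, for every $m$ and $\lambda$.
\item The best constants $-c_m$ and $C_m$ are the only two critical values of $\lambda^mR_m(\lambda)$. We determine both asymptotically.
\item A modified expansion has best constants in closed form, and converges uniformly on $\lambda>0$.
\end{itemize}

We start from a form of Knessl's integral \cite{Kn}, also used in \cite{M, Ra, Ch}. The coefficients $a_k$ follow from it by Watson's lemma, and we do not regard them as new. The main step writes $R_m(\lambda)$ as an average of remainders of the exponential integral, with a logarithmic correction. Averages of this type are a classical device in exponential asymptotics \cite{Di}. In our problem it is the correction that decides the size of $C_m$.

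We also treat $D(n,p)=D(B_{n,p}\|N_{np})$, the relative entropy between a binomial variable $B_{n,p}$ and the Poisson variable with the same mean. Here $n\in\mathbf{N}$, $p\in(0,1)$, and $q=1-p$ throughout. Earlier bounds on $D(n,p)$ appear in \cite{HR, ALY}. Our last theorem decides Conjecture 1 of Yu \cite{Yu}, whose binomial case is restated at the end of \cite{ALY}.

The results are stated in Section~\ref{sect2} and proved in Sections~\ref{sect3} and \ref{sect4}. Section~\ref{sect5} lists what remains open.

\section{Main Results}\label{sect2}

\subsection{Best Possible Bounds on $H(\lambda)$}

We begin with explicit constants.

\begin{theorem}\label{thm1}
For $m\in\mathbf{N}$ and $\lambda>0$ we have $-\bar c_m\leq\lambda^mR_m(\lambda)\leq\bar C_m$, where
$$\bar c_m=\sqrt m\,a_m+\frac{(m-1)!}{15\cdot2^m\sqrt m},\qquad
\bar C_m=(1+\sqrt m)\,a_m+\frac{(m-1)!\,T_m}{\sqrt{2\pi m}}.$$
The gap between these bounds satisfies
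\begin{equation}\label{gap}
\frac{\bar c_m+\bar C_m}{\lambda^m}<\frac{(m-1)!}{2\sqrt m\,\lambda^m}\leq2^{-m}r_m(\lambda).
\end{equation}
Moreover, $R_m(\lambda)>0$ whenever $\lambda\geq m$.
\end{theorem}

\begin{table}[h]
\centering
\caption{The constants of Theorem \ref{thm1}, rounded up, and the leading constant in the gap (\ref{old}).}
\begin{tabular}{l|rrrr}
 & $m=1$ & $m=2$ & $m=3$ & $m=4$\\ \hline
$a_m$ & $1/12$ & $1/24$ & $19/360$ & $9/80$\\
$T_m$ & $1/2$ & $5/12$ & $3/8$ & $251/720$\\
$\bar c_m$ & $0.117$ & $0.071$ & $0.102$ & $0.238$\\
$\bar C_m$ & $0.367$ & $0.219$ & $0.317$ & $0.755$\\ \hline
$(2m-1)!!/m$ & $1$ & $1.5$ & $5$ & $26.25$
\end{tabular}
\end{table}

The next theorem identifies the best constants.

\begin{theorem}\label{thm2}
For each $m\in\mathbf{N}$, the function $Q_m(\lambda)=\lambda^mR_m(\lambda)$ has exactly two critical points on $(0,\infty)$. It decreases from $0$ to $-c_m$, increases to $C_m$, and then decreases to $a_m$. In particular it has a unique zero $\lambda_m$. As $m\to\infty$,
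\begin{align}
\label{Cm} C_m&\sim\bar C_m\sim\frac{(m-1)!}{\sqrt{2\pi m}\,\log m},\\
\label{cm} c_m&\sim\frac{(m-1)!}{\sqrt{2m\log\log m}\,\log^2m},\\
\label{lm} m-\lambda_m&\sim\sqrt{2m\log\log m}.
\end{align}
\end{theorem}

Thus $c_m$ and $C_m$ are obtained from the two roots of $Q_m'(\lambda)=0$. As an illustration, not needed below, numerical evaluation gives $c_1\approx0.0144$ and $C_1\approx0.1235$.

Letting the order grow with $\lambda$ gives exponentially accurate bounds.

\begin{corollary}\label{cor1}
Let $\lambda\geq1$ and $m=\lfloor\lambda\rfloor$. Then $0<R_m(\lambda)<2e^{-\lambda}/m$, and $R_m(\lambda)\sim e^{-\lambda}/(\lambda\log\lambda)$ as $\lambda\to\infty$.
\end{corollary}

No choice of $m$ in (\ref{old}) attains this rate. Indeed, for $\delta>0$ we have $(1+\delta)^{2m+2}\geq(2m+1)\delta$, so that $r_m(\lambda)\geq\delta\int_\lambda^\infty\Pr(N_s\geq(2+\delta)s)\dd s$. Using Stirling's formula and letting $\delta\downarrow0$, we get $\inf_mr_m(\lambda)\geq(e/4)^{\lambda(1+o(1))}$, and $e/4\approx e^{-0.386}$.

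Powers of $1/\lambda$ are of little use near $\lambda=0$. To cover the whole range we replace them by incomplete gamma functions, as in Hadamard expansions \cite{Pa}. Let
\begin{align*}
P_k(\lambda)&=\int_0^1u^{k-1}e^{-\lambda u}\dd u=\frac{(k-1)!}{\lambda^k}\Pr(N_\lambda\geq k),\\
V(\lambda)&=\frac12\log(2\pi e\lambda)-e^{-\lambda}+\Big(\lambda+\frac12\Big)\int_\lambda^\infty\frac{e^{-s}}s\dd s,
\end{align*}
and let $\gamma$ be Euler's constant.

\begin{theorem}\label{thm3}
For $m\in\mathbf{N}$ and $\lambda>0$ we have
$$g_{m+1}P_m(\lambda)<V(\lambda)-\sum_{k=1}^{m-1}g_{k+1}P_k(\lambda)-H(\lambda)<\Theta_mP_m(\lambda),$$
where
$$\Theta_m=m\left(\frac{\log(2\pi)-1-\gamma}2-\sum_{k=1}^{m-1}\frac{g_{k+1}}k\right).$$
Both $g_{m+1}$ and $\Theta_m$ are best possible. For all $\lambda$ the gap is at most $\sum_{k>m}g_{k+1}/k$, which tends to $0$ as $m\to\infty$.
\end{theorem}

\subsection{Best Possible Bounds on $D(n,p)$}

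The coefficients of $n^{-k}$ in Theorem 4 of \cite{ALY} are found by integrating central moments one at a time. If inverse factorials are used in place of powers, every term has a closed form. Put
$$\omega_k(n,p)=\binom{n+k}k^{-1}\left(\frac{q^{-k}-1}k-p\right)>0,$$
and define $\theta_m(n,p)$ by
\begin{equation}\label{theta}
D(n,p)=-\frac{p+\log q}2+\sum_{k=1}^{m-1}g_{k+1}\,\omega_k(n,p)+\theta_m(n,p)\,\omega_m(n,p).
\end{equation}
Since $D(1,p)=p+q\log q$, the function $\theta_m(1,p)$ is elementary. It governs both extremes of $\theta_m$.

\begin{theorem}\label{thm4}
For $n,m\in\mathbf{N}$ and $p\in(0,1)$ we have
$$-\tau_m\leq\theta_m(n,p)<T_m,\qquad\text{where}\quad\tau_m=-\min_{0<p<1}\theta_m(1,p).$$
Both constants are best possible, and $0<\tau_m\leq(m+1)^{-1}\sum_{k=1}^mkg_k$.
\end{theorem}

For instance, $m=1$ gives
$$-\frac{p^2}{4q(n+1)}\leq D(n,p)+\frac{p+\log q}2<\frac{p^2}{2q(n+1)},$$
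and the constant on the right cannot be lowered. The same constants serve for the entropy $H(n,p)$ of $B_{n,p}$.

\begin{corollary}\label{cor2}
Let $\omega_k^*=\binom{n+k}k^{-1}(p^{-k}+q^{-k}-1)/k$. For $n,m\in\mathbf{N}$ and $p\in(0,1)$,
$$-\tau_m\omega_m^*\leq\frac12\left(\log(2\pi epq)+\sum_{j=1}^n\frac1j-\gamma\right)-\sum_{k=1}^{m-1}g_{k+1}\omega_k^*-H(n,p)<T_m\omega_m^*.$$
\end{corollary}

\subsection{Complete Monotonicity}

A function $f$ is completely monotonic if $(-1)^jf^{(j)}\geq0$ for all $j\geq0$. For a sequence, derivatives are replaced by forward differences $\Delta^j$. The values of a completely monotonic function at the integers form a completely monotonic sequence.

Yu \cite{Yu} conjectured that the relative entropy is completely monotonic in $n$ in the convergence of the binomial, and of the negative binomial, to the Poisson law. For real $n>0$, let $X_{n,\lambda}$ be negative binomial with mean $\lambda$, that is,
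$$\Pr(X_{n,\lambda}=j)=\frac{\Gamma(n+j)}{\Gamma(n)\,j!}\,\frac{n^n\lambda^j}{(n+\lambda)^{n+j}},\qquad j=0,1,\ldots.$$

\begin{theorem}\label{thm5}
Fix $\lambda>0$.
\begin{enumerate}
\item There is no integer $N>\lambda$ for which the sequence $D(n,\lambda/n)$, $n\geq N$, is completely monotonic.
\item The function $n\mapsto D(X_{n,\lambda}\|N_\lambda)$ is completely monotonic on $(0,\infty)$.
\end{enumerate}
\end{theorem}

The failure in Part 1 cannot be seen at a fixed order for large $n$. By Theorem \ref{thm4}, $D(n,\lambda/n)$ has a full asymptotic expansion in powers of $1/n$, beginning with $\lambda^2/(4n^2)$. Hence $(-1)^j\Delta^jD(n,\lambda/n)\sim(j+1)!\,\lambda^2/(4n^{j+2})$ for each fixed $j$.

\section{Proofs of Theorems \ref{thm1}--\ref{thm3} and Corollary \ref{cor1}}\label{sect3}

\subsection{Preliminaries}

Write $w(x)=1/(\pi^2+\log^2x)$. We use two classical formulae of Schr\"oder (see \cite{Bl1, Bl2}):
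\begin{equation}\label{sch}
g_k=\int_0^\infty\frac{w(x)}{(1+x)^k}\dd x\quad(k\geq1),\qquad g_k\sim\frac1{k\log^2k}\quad(k\to\infty).
\end{equation}
They imply $g_{m+1}\leq1/(\pi^2m)$ and $T_m\sim1/\log m$.

Define a bounded continuous function $\phi$ by
$$\phi(u)=\sum_{k=1}^\infty g_{k+1}u^{k-1}\quad(0\leq u\leq1),\qquad\phi(u)=\frac1{u^2}-\frac1{2u}\quad(u\geq1).$$
By (\ref{greg}), the function
\begin{equation}\label{ell}
\ell(u)=\frac1u-\frac12-u\phi(u)
\end{equation}
equals $-1/\log(1-u)$ on $(0,1)$ and vanishes on $[1,\infty)$. Frullani's integral therefore gives
\begin{equation}\label{log}
\log(j+1)=\int_0^1\big(1-(1-u)^j\big)\ell(u)\dd u,\qquad j=0,1,\ldots.
\end{equation}

The normalized Taylor remainder $\rho_m(u)=u^{1-m}\big(\phi(u)-\sum_{k=1}^{m-1}g_{k+1}u^{k-1}\big)$ is
\begin{equation}\label{rho}
\rho_m(u)=\begin{cases}\sum_{j\geq0}g_{m+1+j}u^j,&0\leq u\leq1,\\[2pt]
u^{-m-1}\big(1-\sum_{k=1}^mg_ku^k\big),&u\geq1.\end{cases}
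\end{equation}
On $[0,1]$ it increases strictly from $g_{m+1}$ to $T_m$. For $u>1$, the expression
$$u^{m+2}\rho_m'(u)=-(m+1)+\sum_{k=1}^m(m+1-k)g_ku^k$$
increases from a negative value to $+\infty$. So on $[1,\infty)$ the function $\rho_m$ decreases to a negative minimum and then increases to $0$. In particular, $\rho_m'$ changes sign exactly twice, and $\rho_m(u)<T_m$ for $u\neq1$.

The following lemma is a rearrangement of the integral in \cite{Kn}.

\begin{lemma}\label{lem1}
For $m\in\mathbf{N}$ and $\lambda>0$ we have $R_m(\lambda)=\int_0^\infty\rho_m(u)u^{m-1}e^{-\lambda u}\dd u$.
\end{lemma}

\begin{IEEEproof}
Differentiating $H(\lambda)=\lambda-\lambda\log\lambda+E[\log N_\lambda!]$ and using (\ref{log}), we get
$$H'(\lambda)=E[\log(N_\lambda+1)]-\log\lambda=\int_0^1(1-e^{-\lambda u})\ell(u)\dd u-\log\lambda.$$
Hence, by (\ref{ell}),
$$R_1''(\lambda)=\int_0^\infty\Big(1-\frac u2-u\ell(u)\Big)e^{-\lambda u}\dd u=\int_0^\infty u^2\phi(u)e^{-\lambda u}\dd u.$$
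Thus $R_1(\lambda)-\int_0^\infty\phi(u)e^{-\lambda u}\dd u$ is affine in $\lambda$. It is zero, because $R_1(\lambda)\to0$ as $\lambda\to\infty$ (\cite{EBBJ}; see also \cite{ALY}, Lemma 1). This is the case $m=1$. For general $m$, subtract the terms $a_k/\lambda^k=g_{k+1}\int_0^\infty u^{k-1}e^{-\lambda u}\dd u$.
\end{IEEEproof}

Let $\Ei(t)={\rm PV}\int_{-\infty}^te^ss^{-1}\dd s$. For $t>0$ define
$$f_m(t)=\frac{t^me^{-t}}{(m-1)!},\qquad U_m(t)=\Ei(t)-e^t\sum_{k=1}^{m-1}\frac{(k-1)!}{t^k},\qquad h_m(t)=f_m(t)U_m(t).$$
Differentiation and Stirling's formula give
\begin{equation}\label{ode}
U_m'=\frac1{f_m},\qquad h_m'(t)=1+\frac{m-t}t\,h_m(t),\qquad f_m(t)\leq f_m(m)<\sqrt{\frac m{2\pi}}.
\end{equation}
By (\ref{sch}), $\nu_m({\rm d}x)=g_{m+1}^{-1}w(x)(1+x)^{-m-1}\dd x$ is a probability measure on $(0,\infty)$.

\begin{proposition}\label{prop1}
For $m\in\mathbf{N}$ and $\lambda>0$, writing $t=\lambda(1+x)$, we have
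$$\lambda^mR_m(\lambda)=a_m\int_0^\infty G_m(\lambda,x)\,\nu_m({\rm d}x),\qquad G_m(\lambda,x)=h_m(t)-f_m(t)\log x.$$
\end{proposition}

\begin{IEEEproof}
By (\ref{greg}) and (\ref{sch}), the power series of $\phi$ continues analytically to the plane cut along $[1,\infty)$ as
\begin{equation}\label{hat}
\hat\phi(u)=\frac1{u^2}-\frac1{2u}+\frac1{u\log(1-u)}=\int_0^\infty\frac{w(x)\dd x}{(1+x)(1+x-u)}.
\end{equation}
We evaluate in two ways the real part $S$ of $\int\hat\phi(u)e^{-\lambda u}\dd u$, taken along the ray $\arg u=\pi/4$.

The first expression in (\ref{hat}) extends to a bounded continuous function on the sector $0\leq\arg u\leq\pi/4$. It equals $\phi$ on $[0,1]$, and its real part at $u=1+x>1$ is $\phi(1+x)+w(x)\log x/(1+x)$. Rotating the ray onto the real axis and applying Lemma \ref{lem1}, we find
$$S=R_1(\lambda)+\int_0^\infty\frac{w(x)}{1+x}\,e^{-t}\log x\dd x.$$

With the second expression in (\ref{hat}), Fubini's theorem applies, since $|1+x-u|\geq(1+x)/\sqrt2$ on the ray. The integral of $e^{-\lambda u}/(1+x-u)$ along the ray equals ${\rm PV}\int_0^\infty e^{-s}(t-s)^{-1}\dd s=e^{-t}\Ei(t)$ plus a purely imaginary contribution from the pole. Thus
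$$S=\int_0^\infty\frac{w(x)}{1+x}\,e^{-t}\Ei(t)\dd x.$$

By (\ref{sch}) we also have $a_k/\lambda^k=(k-1)!\int_0^\infty w(x)(1+x)^{-1}t^{-k}\dd x$. Therefore
\begin{equation}\label{rep}
R_m(\lambda)=\int_0^\infty\frac{w(x)}{1+x}\,e^{-t}\big(U_m(t)-\log x\big)\dd x,
\end{equation}
and it remains to multiply by $\lambda^m=t^m(1+x)^{-m}$.
\end{IEEEproof}

\begin{lemma}\label{lem2}
We have $0<h_m(m)<1$, and $-\sqrt m<h_m(t)<1+\sqrt m$ for all $t>0$.
\end{lemma}

\begin{IEEEproof}
The identity $(s/t)^{m-1}/(t-s)=1/(t-s)-\sum_{k=1}^{m-1}s^{k-1}/t^k$ gives
\begin{equation}\label{pv}
t^{m-1}e^{-t}U_m(t)={\rm PV}\int_0^\infty\frac{s^{m-1}e^{-s}}{t-s}\dd s.
\end{equation}
Take $t=m$, substitute $s=me^v$, and put $b(v)=\exp(m(v-e^v))$. The right side becomes
$$m^{m-1}\int_0^\infty\left(\frac{b(-v)}{1-e^{-v}}-\frac{b(v)}{e^v-1}\right){\rm d}v.$$
This is positive, because $b(-v)>b(v)$ and $1-e^{-v}<e^v-1$ for $v>0$. Hence $h_m(m)>0$.

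Next apply (\ref{pv}) to $U_{m+1}(m)$. For $0<y<m$, the function $s^me^{-s}$ is larger at $m+y$ than at $m-y$, and the range $s>2m$ contributes negatively. So $U_{m+1}(m)<0$. As $U_{m+1}=U_m-1/f_m$, this says that $h_m(m)<1$.

We have $h_m(0+)=0$, and $h_m(\infty)=1$ by l'H\^opital's rule. By (\ref{ode}),
\begin{equation}\label{crit}
h_m(t)=\frac t{t-m}\qquad\text{at every critical point $t$ of $h_m$.}
\end{equation}
Since $U_m$ increases from $-\infty$, there is a point $t_0<m$ such that $h_m<0$ on $(0,t_0)$ and $h_m>0$ on $(t_0,\infty)$. It follows from (\ref{ode}) that $h_m'\leq1$ on $(0,t_0]$ and on $[m,\infty)$.

At the point $t<t_0$ where $h_m$ is smallest, we therefore have both $-h_m(t)\leq t_0-t<m-t$ and $-h_m(t)=t/(m-t)$. Multiplying, we get $h_m(t)^2<t<m$.

If $\sup h_m>1$, the supremum is attained at some $t$, and $t>m$ by (\ref{crit}). There $h_m(t)-1<t-m$ and $h_m(t)-1=m/(t-m)$, so that $(h_m(t)-1)^2<m$.
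\end{IEEEproof}

\subsection{Proof of Theorem \ref{thm1}}

Proposition \ref{prop1}, Lemma \ref{lem2} and (\ref{ode}) give
\begin{align}
\label{up}\lambda^mR_m(\lambda)&\leq(1+\sqrt m)a_m+(m-1)!\sqrt{\frac m{2\pi}}\int_0^1\frac{w(x)\log(1/x)}{(1+x)^{m+1}}\dd x,\\
\label{low}\lambda^mR_m(\lambda)&\geq-\sqrt m\,a_m-(m-1)!\sqrt{\frac m{2\pi}}\int_1^\infty\frac{w(x)\log x}{(1+x)^{m+1}}\dd x.
\end{align}
Since $w(x)\log x\leq1/(2\pi)$, the integral in (\ref{low}) is at most $2^{-m}/(2\pi m)$. As $(2\pi)^{3/2}>15$, the lower bound follows.

For the upper bound, let $W(x)=\int_0^xw(y)y^{-1}\dd y$. For $x<1$, the inequality $\arctan y\geq y/(1+y^2)$, $y\geq0$, shows that
$$W(x)=\frac1\pi\arctan\frac\pi{\log(1/x)}\geq w(x)\log(1/x).$$
Summing (\ref{sch}) over $k>m$ and integrating by parts, we obtain
$$T_m=\int_0^\infty\frac{w(x)}{x(1+x)^m}\dd x=m\int_0^\infty\frac{W(x)}{(1+x)^{m+1}}\dd x.$$
So the integral in (\ref{up}) is at most $T_m/m$, as required.

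To prove (\ref{gap}), note that
$$\frac{\sqrt m\,(\bar c_m+\bar C_m)}{(m-1)!}=(2m+\sqrt m)g_{m+1}+\frac{T_m}{\sqrt{2\pi}}+\frac1{15\cdot2^m}.$$
For $m=1$ this is less than $0.25+0.2+0.034$. For $m\geq2$, using $g_{m+1}\leq1/(\pi^2m)$ and $T_m\leq1/2$, it is less than $0.275+0.2+0.017$. Both sums are below $1/2$. The second inequality in (\ref{gap}) follows from (\ref{old}) and $(2m-1)!!/m!=2^{-m}\binom{2m}m\geq2^m/(2\sqrt m)$.

Finally, let $\lambda\geq m$. Then $t-m\geq mx$, and Lemma \ref{lem2} and (\ref{ode}) yield
$$U_m(t)\geq U_m(m)+(t-m)\sqrt{2\pi/m}>x>\log x.$$
Hence the integrand in (\ref{rep}) is positive.\hfill$\blacksquare$

\subsection{Proof of Theorem \ref{thm2}}

\emph{Shape of $Q_m$.} By Lemma \ref{lem1}, $Q_m(\lambda)=\int_0^\infty\rho_m(s/\lambda)s^{m-1}e^{-s}\dd s$. Dominated convergence gives $Q_m(0+)=0$ and $Q_m(\infty)=a_m$. By (\ref{rem}), $Q_m$ is negative near $0$. By Theorem \ref{thm1}, $Q_m(\lambda)=a_m+\lambda^mR_{m+1}(\lambda)>a_m$ for $\lambda\geq m+1$. So $Q_m$ attains both its infimum and its supremum.

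On the other hand, $\rho_m$ is absolutely continuous, and integration by parts gives
$$Q_m'(\lambda)=\lambda^{m-1}\int_0^\infty\rho_m(u)(m-\lambda u)u^{m-1}e^{-\lambda u}\dd u=-\lambda^{m-1}\int_0^\infty\rho_m'(u)u^me^{-\lambda u}\dd u.$$
By Laguerre's rule of signs (\cite{PS}, Part V, Chapter 1), the Laplace transform of a function with two sign changes has at most two real zeros. The minimum and the maximum are thus the only critical points, and $Q_m$ has the stated shape.

\emph{Localization.} From now on $m\to\infty$. Put
$$L=\log m,\qquad\xi=\sqrt{2\log L},\qquad A=\left[\frac1{mL^3},\frac Lm\right].$$
We have $|G_m(\lambda,x)|\leq2\sqrt m\,(1+|\log x|)$ and $(1+|\log x|)w(x)\leq1$. Also
$$\int_{(0,\infty)\setminus A}\frac{{\rm d}x}{(1+x)^{m+1}}\leq\frac1{mL^3}+\frac{(1+L/m)^{-m}}m=O\!\left(\frac{g_{m+1}}L\right).$$
It follows that $\nu_m(A)\to1$ and that, uniformly in $\lambda>0$,
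\begin{equation}\label{loc}
\frac{Q_m(\lambda)}{a_m}=\int_AG_m(\lambda,x)\,\nu_m({\rm d}x)+O\!\left(\frac{\sqrt m}L\right).
\end{equation}
The error term is $o(\sqrt m/\xi)$. Uniformly for $x\in A$ and $\lambda\leq m+1$, we have $-\log x\sim L$ and $t=\lambda+O(L)$. Finally, by the formulae of Stirling and Taylor,
\begin{equation}\label{gauss}
f_m(s)\sim\sqrt{\frac m{2\pi}}\,e^{-(s-m)^2/(2m)}\qquad\text{uniformly for }|s-m|=O(\xi\sqrt m).
\end{equation}

\emph{The constant $C_m$.} Let $m\leq\lambda\leq m+1$. By (\ref{gauss}) and Lemma \ref{lem2}, $G_m(\lambda,x)\sim L\sqrt{m/(2\pi)}$ uniformly on $A$. Hence, uniformly for such $\lambda$,
\begin{equation}\label{peak}
Q_m(\lambda)\sim a_mL\sqrt{\frac m{2\pi}}\sim\frac{(m-1)!}{\sqrt{2\pi m}\,L}.
\end{equation}
By (\ref{sch}), $\bar C_m$ is asymptotic to the same quantity. Since $Q_m(m)\leq C_m\leq\bar C_m$, this proves (\ref{Cm}).

\emph{The zero $\lambda_m$.} Fix $\kappa>0$ and let $t=m-\kappa\xi\sqrt m+O(L)$. By (\ref{gauss}), $f_m(t)\sim L^{-\kappa^2}\sqrt{m/(2\pi)}$. Moreover,
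\begin{equation}\label{daw}
h_m(t)=f_m(t)U_m(m)-\int_t^m\frac{f_m(t)}{f_m(s)}\dd s\sim-\frac{\sqrt m}{\kappa\xi}.
\end{equation}
Indeed, the first term lies in $(0,1)$ by Lemma \ref{lem2}. For the second, use (\ref{gauss}) and the relation $e^{-z^2/2}\int_0^ze^{y^2/2}\dd y\sim1/z$, $z\to\infty$. Substituting in (\ref{loc}), we get
\begin{equation}\label{two}
\frac{Q_m(m-\kappa\xi\sqrt m)}{a_m\sqrt m}=-\frac{1+o(1)}{\kappa\xi}+\frac{1+o(1)}{\sqrt{2\pi}}\,L^{1-\kappa^2}.
\end{equation}
For large $m$ this is positive if $\kappa<1$ and negative if $\kappa>1$, which proves (\ref{lm}).

\emph{The constant $c_m$.} Using (\ref{two}) for $\kappa>1$ and then letting $\kappa\downarrow1$, we obtain $\liminf c_m\xi/(a_m\sqrt m)\geq1$.

Conversely, fix $\kappa<1$ and put $t_1=m-\kappa\xi\sqrt m+L$. For large $m$, $Q_m(\lambda)<0$ forces $\lambda<m-\kappa\xi\sqrt m$. For such $\lambda$ and $x\in A$ we have $t\leq t_1$ and $G_m(\lambda,x)\geq h_m(t)$. The minimum of $h_m$ on $(0,t_1]$ is attained at $t_1$ or at a critical point. By (\ref{crit}) and (\ref{daw}), it is at least
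$$\min\left\{h_m(t_1),\,-\frac{t_1}{m-t_1}\right\}\sim-\frac{\sqrt m}{\kappa\xi}.$$
So (\ref{loc}) gives $\limsup c_m\xi/(a_m\sqrt m)\leq1/\kappa$. Letting $\kappa\uparrow1$, we conclude that $c_m\sim a_m\sqrt m/\xi$. By (\ref{sch}), this is (\ref{cm}).\hfill$\blacksquare$

\subsection{Proof of Corollary \ref{cor1}}

Positivity is part of Theorem \ref{thm1}. The bounds $g_{m+1}\leq1/(\pi^2m)$ and $T_m\leq1/2$ give $\bar C_m<0.41\,(m-1)!/\sqrt m$. With $\delta=\lambda-m\in[0,1)$ we have $0\leq\delta-m\log(1+\delta/m)\leq1/(2m)$. Stirling's formula then gives
$$\frac{(m-1)!}{\lambda^m}=\sqrt{\frac{2\pi}m}\,e^{-\lambda+\epsilon},\qquad0<\epsilon<\frac7{12m}.$$
The upper bound follows because $0.41\sqrt{2\pi}\,e^{7/12}<2$, and the asymptotic formula follows from (\ref{peak}).\hfill$\blacksquare$

\subsection{Proof of Theorem \ref{thm3}}

Integration by parts shows that $\int_1^\infty\phi(u)e^{-\lambda u}\dd u=\frac12\log(2\pi e\lambda)-V(\lambda)$. By Lemma \ref{lem1},
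\begin{equation}\label{had}
V(\lambda)-H(\lambda)=\int_0^1\phi(u)e^{-\lambda u}\dd u.
\end{equation}
As $\lambda\to0$ we have $H(\lambda)\to0$ and $\int_\lambda^\infty e^{-s}s^{-1}\dd s=-\gamma-\log\lambda+o(1)$. Hence $\sum_{k\geq1}g_{k+1}/k=(\log(2\pi)-1-\gamma)/2$, that is, $\Theta_m=m\sum_{k\geq m}g_{k+1}/k$.

By (\ref{had}), the middle expression in the theorem equals $P_m(\lambda)E[\rho_m(Y)]$, where $Y$ has density proportional to $u^{m-1}e^{-\lambda u}$ on $(0,1)$. The derivative of $E[\rho_m(Y)]$ in $\lambda$ is $-{\rm Cov}(\rho_m(Y),Y)$. This is negative, since $\rho_m$ increases strictly on $(0,1)$. The limits of $E[\rho_m(Y)]$ as $\lambda\to0$ and $\lambda\to\infty$ are $m\int_0^1\rho_m(u)u^{m-1}\dd u=\Theta_m$ and $\rho_m(0)=g_{m+1}$. This proves the inequalities and their sharpness. The bound on the gap follows from $P_m(\lambda)\leq1/m$.\hfill$\blacksquare$

\section{Proofs of Theorems \ref{thm4} and \ref{thm5} and Corollary \ref{cor2}}\label{sect4}

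\subsection{Preliminaries}

We use three identities from Section IV of \cite{ALY}. The first two are direct computations, and the third is Lemma 3 there:
\begin{align}
\label{dnp}D(n,p)&=n(p+q\log q)-np\log n+\log n!-E[\log B_{n,q}!],\\
\label{hnp}H(n,p)&=\log n!-n\log n+n-D(n,p)-D(n,q),\\
\label{dint}D(n,p)&=n\int_q^1E\left[\log\frac{B_{n-1,s}+1}{ns}\right]{\rm d}s.
\end{align}
For integers $j\geq0$, let $y_+^j$ equal $y^j$ if $y>0$, and $0$ otherwise. Define
$$K_{n,p}(u)=(1-qu)_+^n-(1-u)_+^n-npu(1-u)_+^{n-1}.$$
This kernel takes the place of $e^{-\lambda u}$ in Lemma \ref{lem1}.

\begin{lemma}\label{lem3}
We have $K_{n,p}\geq0$ and $\int_0^\infty K_{n,p}(u)u^{k-1}\dd u=\omega_k(n,p)$ for $k\in\mathbf{N}$. Moreover,
$$D(n,p)=-\frac{p+\log q}2+\int_0^\infty K_{n,p}(u)\phi(u)\dd u.$$
\end{lemma}

\begin{IEEEproof}
For $0<s\leq1$ let $\delta_s(u)=(1-su)_+^{n-1}-(1-u)_+^{n-1}\geq0$. Then
$$K_{n,p}(u)=nu\int_q^1\delta_s(u)\dd s,\qquad n\int_0^\infty\delta_s(u)u^k\dd u=\binom{n+k}k^{-1}(s^{-k-1}-1)\quad(k\geq0),$$
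which gives the first two claims. Take expectations in (\ref{log}) with $j=B_{n-1,s}$, and subtract (\ref{log}) with $j=n-1$. Since $\ell$ vanishes on $[1,\infty)$,
$$E\left[\log\frac{B_{n-1,s}+1}n\right]=-\int_0^\infty\delta_s(u)\ell(u)\dd u.$$
Frullani's integral gives $\int_0^\infty\delta_s(u)u^{-1}\dd u=-\log s$. So, by (\ref{ell}),
$$E\left[\log\frac{B_{n-1,s}+1}{ns}\right]=\frac{1-s}{2ns}+\int_0^\infty\delta_s(u)\,u\phi(u)\dd u.$$
Inserting this in (\ref{dint}) completes the proof.
\end{IEEEproof}

\subsection{Proofs of Theorem \ref{thm4} and Corollary \ref{cor2}}

\begin{IEEEproof}[Proof of Theorem \ref{thm4}]
By Lemma \ref{lem3}, $\theta_m(n,p)$ is the average of $\rho_m$ with respect to the weight $K_{n,p}(u)u^{m-1}$. Hence $\theta_m(n,p)<T_m$.

The kernel $K_{1,p}$ equals $1-qu$ on $[1,1/q]$ and vanishes elsewhere. Thus $\theta_m(1,p)\to\rho_m(1)=T_m$ as $p\to0$, and $T_m$ is best possible. As $p\to1$ the normalized weight escapes to infinity, so $\theta_m(1,p)\to0$. Since $D(1,p)$ is bounded, (\ref{theta}) shows that $\theta_m(1,p)<0$ for $p$ near $1$. The minimum defining $\tau_m$ is therefore attained, and $\tau_m>0$.

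It remains to show that
\begin{equation}\label{mix}
\int_1^\infty(\rho_m(u)+\tau_m)(1-qu)_+^n\,u^{m-1}\dd u\geq0\qquad(n\in\mathbf{N},\ 0<q<1).
\end{equation}
This implies $\theta_m(n,p)\geq-\tau_m$, because $K_{n,p}(u)=(1-qu)_+^n$ for $u>1$, and $\rho_m>0$ on $[0,1]$. For $n=1$, (\ref{mix}) holds by the definition of $\tau_m$. For $n\geq2$ and $u>1$, Taylor's formula gives
$$(1-qu)_+^n=n(n-1)\int_q^1y(1-y)^{n-2}\Big(1-\frac qy\,u\Big)_+\dd y,$$
which reduces (\ref{mix}) to the case $n=1$.

Finally, for $u\geq1$ and $k\leq m$, Bernoulli's inequality gives $u^k-1\leq ku^{m+1}/(m+1)$. By (\ref{rho}),
$$\rho_m(u)\geq-\sum_{k=1}^mg_k\frac{u^k-1}{u^{m+1}}\geq-\frac1{m+1}\sum_{k=1}^mkg_k,$$
and the bound on $\tau_m$ follows.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Corollary \ref{cor2}]
Let $\Lambda(s)=\int_0^\infty(1-su)_+^n\phi(u)\dd u$. By (\ref{hnp}), Lemma \ref{lem3} and $p+q=1$,
$$H(n,p)=A_n+\tfrac12\log(pq)-\Lambda(p)-\Lambda(q)+\Lambda(1),$$
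where $A_n$ does not depend on $p$. Letting $p\to0$ gives $A_n=\lim_{p\to0}(\Lambda(p)-\frac12\log p)$. The function $u\phi(u)$ is bounded and tends to $-1/2$ at infinity. So Lemma \ref{lem1} and dominated convergence give
$$\Lambda(p)-R_1(p)=\int_0^\infty\frac{(1-y)_+^n-e^{-y}}y\cdot\frac yp\,\phi\Big(\frac yp\Big)\dd y\ \to\ \frac12\int_0^\infty\frac{e^{-y}-(1-y)_+^n}y\dd y=\frac12\left(\sum_{j=1}^n\frac1j-\gamma\right).$$
Also $R_1(p)-\frac12\log p\to\frac12\log(2\pi e)$, and $A_n$ is the sum of these two limits.

The kernel $K^*(u)=(1-pu)_+^n+(1-qu)_+^n-(1-u)_+^n$ is nonnegative, and $\int_0^\infty K^*(u)u^{k-1}\dd u=\omega_k^*$. The middle expression in the corollary therefore equals $\int_0^\infty K^*(u)u^{m-1}\rho_m(u)\dd u$. The upper bound follows as before. For the lower bound, apply (\ref{mix}) with $q$ and with $p$.
\end{IEEEproof}

\subsection{Proof of Theorem \ref{thm5}, Part 1}

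We use two classical results.
\begin{itemize}
\item Hausdorff's theorem (\cite{Wi}, Chapter III): a completely monotonic sequence is the moment sequence of a finite positive measure on $[0,1]$.
\item Carlson's theorem (\cite{Ti}, Section 5.81): if $F$ is analytic on ${\rm Re}\,z\geq0$, is $O(e^{c|z|})$ there for some $c<\pi$, and vanishes at $0,1,2,\ldots$, then $F\equiv0$.
\end{itemize}

Suppose that $d_n=D(n,\lambda/n)$, $n\geq N$, is completely monotonic, so that $d_n=\int_{[0,1]}x^{n-N}\mu({\rm d}x)$. Then $M(z)=\int_{(0,1]}x^{z-N}\mu({\rm d}x)$ is bounded and analytic on ${\rm Re}\,z>N$, and $M(n)=d_n$ for integers $n>N$. We construct a second interpolation of $d_n$, which must agree with $M$ and yet is unbounded.

Summing (\ref{log}) and putting $v=1-u$ gives
$$\log j!=\int_0^1\frac{v^j-1+j(1-v)}{(1-v)\log(1/v)}\dd v.$$
Insert this in (\ref{dnp}) with $p=\lambda/n$, and use (\ref{log}) for $\log n$. Since $E[v^{B_{n,q}}]=(v+p(1-v))^n$, we obtain $d_n=F(n)$, where, with principal branches,
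$$F(z)=\lambda+(z-\lambda)\log\Big(1-\frac\lambda z\Big)-\int_0^1\frac{(v+\lambda(1-v)/z)^z-v^z-\lambda(1-v)v^{z-1}}{(1-v)\log(1/v)}\dd v.$$

Consider the half-plane ${\rm Re}\,z>\max\{N,2\lambda\}$. The terms outside the integral are bounded there. For $v\geq1/2$, put $s=(1-v)/v\leq1$. The numerator is then $v^z\big((1+\lambda s/z)^z-1-\lambda s\big)$, which is $O(s^2)$ uniformly in $z$. For $v<1/2$, the last two terms of the numerator are bounded. Hence $F$ is analytic in the half-plane, and
$$F(z)=-I(z)+O(1),\qquad I(z)=\int_0^{1/2}\frac{(v+\lambda(1-v)/z)^z}{(1-v)\log(1/v)}\dd v.$$
The base $v+\lambda(1-v)/z$ has positive real part and modulus at most $1$, so $I(z)=O(e^{\pi|z|/2})$. Fix an integer $\sigma>\max\{N,2\lambda\}$. Carlson's theorem, applied to $(F-M)(z+\sigma)$, shows that $F=M$. In particular, $I$ is bounded on the line ${\rm Re}\,z=\sigma$.

Now let $z=\sigma+iy$ with $y\to+\infty$, and write $I(z)=(\lambda/z)^zJ(y)$, where
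$$J(y)=\int_0^{1/2}\frac{\zeta^z\dd v}{(1-v)\log(1/v)},\qquad\zeta=1+v\Big(\frac z\lambda-1\Big).$$
We have $1\leq{\rm Re}\,\zeta\leq\sigma/\lambda$ and ${\rm Im}\,\zeta=vy/\lambda$, so that
\begin{equation}\label{dom}
|\zeta^z|\leq\Big(\frac{\sigma+vy}\lambda\Big)^\sigma\exp\Big(-y\arctan\frac{vy}\sigma\Big).
\end{equation}
The range $v\geq1/y$ thus contributes $O(y^\sigma e^{-y\arctan(1/\sigma)})$ to $J(y)$.

On the range $v<1/y$, substitute $v=\lambda r/y^2$. For fixed $r>0$ we have $\zeta^z\to e^{-r}$, and (\ref{dom}) bounds $|\zeta^z|$ by a constant multiple of $e^{-\lambda r/(2\sigma)}$. The factor $2\log y/((1-v)\log(1/v))$ tends to $1$ and is at most $4$. By dominated convergence,
$$J(y)\sim\frac\lambda{2y^2\log y}.$$
But $|(\lambda/z)^z|=(\lambda/|z|)^\sigma e^{y\arg z}$, and $\arg z\to\pi/2$. Therefore $|I(\sigma+iy)|\to\infty$, a contradiction.\hfill$\blacksquare$

\subsection{Proof of Theorem \ref{thm5}, Part 2}

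Write $X=X_{n,\lambda}$, $\pi_j=\Pr(X=j)$, $\pi_{-1}=0$, and $\mu=n+\lambda$. From the definition,
$$D(X\|N_\lambda)=E\left[\log\frac{\Gamma(n+X)}{\Gamma(n)}\right]+n\log n-\mu\log\mu+\lambda,$$
which tends to $0$ as $\lambda\to0$. Direct differentiation gives $\mu\,\partial\pi_j/\partial\lambda=(n+j-1)\pi_{j-1}-(n+j)\pi_j$. Since $\pi_j$ decays geometrically, we may differentiate termwise and sum by parts. With $Y=n+X$, whose mean is $\mu$, the result is
$$\frac\partial{\partial\lambda}D(X\|N_\lambda)=\frac{E[Y\log Y]-\mu\log\mu}\mu.$$
For $y>0$ we have
$$y\log\frac y\mu-(y-\mu)=\int_0^\infty\frac{e^{-ty}-e^{-t\mu}+t(y-\mu)e^{-t\mu}}{t^2}\dd t,$$
because both sides have second derivative $1/y$ and a double zero at $y=\mu$. The integrand is nonnegative, so we may take expectations. Put $\alpha=\lambda(1-e^{-t})$. Then $E[e^{-tX}]=(1+\alpha/n)^{-n}$, and
\begin{equation}\label{nb}
\frac\partial{\partial\lambda}D(X\|N_\lambda)=\frac1{n+\lambda}\int_0^\infty e^{-nt}\left[\Big(1+\frac\alpha n\Big)^{-n}-e^{-\lambda t}\right]\frac{{\rm d}t}{t^2}.
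\end{equation}
The expression in brackets equals
$$\big(e^{-\alpha}-e^{-\lambda t}\big)+e^{-\alpha}\sum_{k=1}^\infty\frac{\eta(n)^k}{k!},\qquad\eta(n)=\alpha-n\log\Big(1+\frac\alpha n\Big)=\int_0^\alpha\frac{s\dd s}{n+s}.$$
The first term is nonnegative and does not depend on $n$, and $\eta$ is completely monotonic. Products, convergent sums and convergent integrals of completely monotonic functions are completely monotonic. Hence (\ref{nb}) is completely monotonic in $n$ for each $\lambda$, and integration in $\lambda$ from $0$ proves the claim.\hfill$\blacksquare$

\section{Discussion}\label{sect5}

The remainders for the Poisson entropy, the binomial entropy and $D(n,p)$ are all, after normalization, averages of the single function $\rho_m$. Its shape leads to the best constants in Theorems \ref{thm2}--\ref{thm4}. In each case optimality refers to the stated one-term form of the remainder. For example, when $p$ is small, the bounds of order $m$ on $D(n,p)$ in \cite{ALY}, which carry terms up to $n^{-2m}$, can be narrower than those of Theorem \ref{thm4} with the same $m$.

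Some questions remain. The constants $c_m$, $C_m$ and $\tau_m$ are given by one-variable extremal problems, and we know no closed form for them. The explicit constant $\bar C_m$ is asymptotically optimal, but $\bar c_m/c_m\sim\sqrt{2\log\log m}$. We do not claim that the constants in Corollary \ref{cor2} are optimal. Finally, our proof of Part 1 of Theorem \ref{thm5} does not exhibit a difference of the wrong sign. It would be interesting to know how the least order of such a difference grows with $n$.

\end{document}
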